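# Lindblad dynamics for a quantum Brownian particle in every dimension and for every positive hopping exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Roeck and Spehner derived a translation-invariant Lindblad equation for a lattice particle with hopping $\lambda^\alpha$, coupled with strength $\lambda$ to free bosons. Their theorem requires $\alpha\ge2$ and a decay condition that fails in dimension one, and it gives no error bound. We prove that their equation is valid in trace norm for all $\alpha>1$, and that this threshold is sharp. For every $\alpha>0$ we prove trace-norm approximation by another explicit translation-covariant Lindblad semigroup. Both results hold in all dimensions and allow non-integrable bath correlations. Under a power-law decay condition we obtain error bounds that grow only polynomially in the rescaled time.

## 1. The model and previous results

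We use the model of [1]. The particle has Hilbert space $\mathcal H_P=\ell^2(\mathbb Z^d)\otimes\mathbb C^n$, position operator $X$, and Hamiltonian
$$H_P=S+hH_{\rm hop},\qquad h=\lambda^\alpha .$$
Here $S$ is a Hermitian matrix on $\mathbb C^n$, and $H_{\rm hop}$ is self-adjoint, translation invariant and of finite range. Let $\Sigma=\operatorname{spec}S-\operatorname{spec}S$. For an operator $O$ write $e^{itS}Oe^{-itS}=\sum_{\omega\in\Sigma}e^{i\omega t}O_\omega$, and let $O^\natural$ be the component with $\omega=0$.

There are finitely many quasi-free baths, indexed by $j$. Bath $j$ has a Hermitian coupling matrix $W_j$, a form factor $g_j$ and occupation numbers $\zeta_j$. Its dispersion $\nu_j$ is continuous on $\mathbb T^d$, and smooth and positive away from $0$. The weights $w_{j,+}=|g_j|^2(1+\zeta_j)$ and $w_{j,-}=|g_j|^2\zeta_j$ are integrable.

We use the Araki–Woods representation. For a mode $k=(j,\pm,p)$, $p\in\mathbb T^d$, put
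$$q_k=\pm p,\qquad \nu_k=\pm\nu_j(p),\qquad J_k=W_je^{iq_k\cdot X},\qquad dm(k)=w_{j,\pm}(p)\frac{dp}{(2\pi)^d}.$$
Write $\int_j$ for integration over the modes of bath $j$. The correlation functions of [1] are
$$f_j(x,u)=\int_j e^{-i(q_k\cdot x+\nu_ku)}\,dm(k).$$

Let $\mathcal F$ be the Fock space over $\mathfrak h=L^2(m)$, with vacuum $\Omega$ and number operator $\mathcal N$, and let $\mathcal H=\mathcal H_P\otimes\mathcal F$. Define maps from $\mathcal H$ to $\mathcal H\otimes\mathfrak h$ by
$$(a\Psi)(k)=a_k\Psi,\qquad (G(t)\Psi)(k)=e^{i\nu_kt}J_k\Psi .$$
Operators on $\mathcal H$ act on $\mathcal H\otimes\mathfrak h$ through the first factor. Let $U(t,s)$ be the propagator of $H_P+\lambda\Phi(t)$, where $\Phi=a^*G+G^*a$. The reduced dynamics is
$$\mathcal Z_t\rho=\operatorname{tr}_{\mathcal F}\,U(t,0)\big(\rho\otimes|\Omega\rangle\langle\Omega|\big)U(0,t).$$
By Wick's theorem it has the same Dyson series as the infinite-volume dynamics of [1], so the two coincide.

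Put
$$\Gamma_j(x,\omega)=\lim_{\eta\downarrow0}\int_0^\infty f_j(x,u)e^{-i\omega u-\eta u}du,\qquad c_j(x,\omega)=\Gamma_j(x,\omega)+\overline{\Gamma_j(-x,\omega)}.$$
Let $1_x$ be the projection on site $x$, and let $\Upsilon=\sum_{j,\omega}\operatorname{Im}\Gamma_j(0,\omega)W_{j,\omega}^*W_{j,\omega}$. Define
$$\mathcal D\rho=-i[\Upsilon,\rho]+\sum_{j,\omega}\Big(\sum_{x,y}c_j(y-x,\omega)W_{j,\omega}1_x\rho1_yW_{j,\omega}^*-\tfrac12c_j(0,\omega)\{W_{j,\omega}^*W_{j,\omega},\rho\}\Big),$$
$$\mathcal L_\lambda=-i\lambda^{\alpha-2}[H_{\rm hop}^\natural,\cdot\,]+\mathcal D .$$
Whenever the limits exist, $c_j(\cdot,\omega)$ is of positive type, so these are bounded Lindblad generators. For $t=\lambda^{-2}\tau$ set
$$\Delta_\lambda(\tau)=\big\|e^{itS}(\mathcal Z_t\rho)e^{-itS}-e^{\tau\mathcal L_\lambda}\rho\big\|_1 .$$

**Previous results.** The main theorem of [1] states that $\Delta_\lambda(\tau)\to0$ if $\alpha\ge2$ and
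$$\lim_{N\to\infty}\frac1N\int_0^\infty\sup_{x,j}|f_j(x,u)|e^{-|x|/N}du=0.\tag{DS}$$
To my knowledge this is still the most general trace-norm limit theorem for the model. Remarks 1–3 of [1] note that (DS) fails for natural models in $d=1$, that the proof gives no rate, and that the case $\alpha<2$ is open.

Related work addresses other regimes.

- Diffusion of a heavy particle is proved for $d\ge4$ in [2] and for $d\ge3$ in [3].
- Erdős [4] treats a particle of fixed mass and obtains weak convergence of Wigner functions.
- Davies' theorem [5] and the rates in [6, Proposition 3.3] concern confined systems with integrable correlations.
- Lopatin and Pechen [7] allow continuous spectrum when the coupling commutes with the system Hamiltonian.
- The general Markov error bounds [8–12] rely on integrable decay of the correlations between coupling channels. Here every site is a channel, and $\sum_x|f_j(x,u)|$ does not decay. At zero temperature, for example, $\sum_x|f_j(x,u)|^2$ is constant in $u$.

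## 2. New results

Split $m=m_0+m_1$ into positive measures; $m_1=0$ is allowed. On $m_1$ we impose no decay rate, only an off-resonance condition.

**(O)** There is $c>0$ such that $\operatorname{dist}(\nu_k,\Sigma)\ge c$ and $\nabla\nu_j(p)\neq0$ for $m_1$-almost every $k=(j,\pm,p)$.

For $m_0$ we measure the decay seen within distance $r$. Let $\mathcal A_r$ be the set of $2\pi$-periodic holomorphic functions on $\{q\in\mathbb C^d:|\operatorname{Im}q|<1\}$ with $|\varphi(q)|\le e^{r|\operatorname{Im}q|}$. Put
$$M(u,r)=\sum_j\sup_{\varphi\in\mathcal A_r}\Big|\int_je^{-i\nu_ku}\varphi(q_k)\,dm_0(k)\Big|.$$
This function is bounded, even in $u$ and increasing in $r$, and $M(u,r)\le e^rM(u,0)$. We use two conditions, of which the second implies the first.

**(I)** $\int_0^\infty M(u,0)\,du<\infty$.

**(C$_\varepsilon$)** $M(u,v|u|)\le C(1+|u|)^{-1-\varepsilon}$ for some $v\in(0,1]$. Here $0<\varepsilon\le1$.

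Under (O) and (I) the limits $\Gamma_j$ exist. The Fourier coefficients of $\varphi\in\mathcal A_r$ satisfy $|\hat\varphi(x)|\le e^{r-|x|}$. For $m_1=0$ this gives
$$M(u,0)\le\sum_{j,x}e^{-|x|}|f_j(x,u)|.$$
Hence (DS) implies (I), and Theorem 1 below contains the theorem of [1].

Throughout, $\lambda$ is small and
$$\beta=\min(\alpha,2),\qquad L=\log(1/\lambda).$$

**Theorem 1.** *Let $d\ge1$ and assume (O). Assume either $\alpha\ge2$ and (I), or $\alpha>1$ and (C$_\varepsilon$). Then, for every density matrix $\rho$, $\Delta_\lambda(\tau)\to0$ uniformly for bounded $\tau$.*

*If (C$_\varepsilon$) holds with $m_1=0$ and $\rho$ is supported on finitely many sites, then for all $\tau\ge0$*
$$\Delta_\lambda(\tau)\le C(1+\tau)^3L^2\lambda^{\min(2\beta-2,\;\varepsilon\beta)}.$$

To cover all $\alpha>0$ we use a coarse-grained generator of the type studied in [13, 8]. With $\operatorname{Re}$ denoting the Hermitian part, define
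$$\Lambda=-\operatorname{Re}\sum_{j,\omega}\int_j\frac{W_jW_{j,\omega}}{\nu_k+\omega}\,dm_1(k),\qquad H'=H_P+\lambda^2\Lambda,\qquad T=\lambda^{-2+2\beta/3}.$$
Let $Y^0_k(s)=e^{i\nu_ks}e^{isH'}J_ke^{-isH'}$ and
$$B^0_k=\int_0^TY_k^0(s)\,ds,\qquad K^0=\int dm_0(k)\iint_{0<r<s<T}Y_k^0(s)^*Y^0_k(r)\,dr\,ds.$$
The generator is $\mathcal G_\lambda=-i[H',\cdot\,]+\lambda^2\mathcal D_T$, where
$$\mathcal D_T\rho=\frac1T\Big(\int B_k^0\rho B_k^{0*}dm_0(k)-K^0\rho-\rho K^{0*}\Big).$$
It has Lindblad form because $K^0+K^{0*}=\int B_k^{0*}B^0_k\,dm_0$. It is translation covariant because translations multiply $Y^0_k(s)$ by a phase independent of $s$.

**Theorem 2.** *Let $d\ge1$ and $\alpha>0$, and assume (O) and (C$_\varepsilon$). Then $\mathcal D_T$ is bounded on the trace class uniformly in $\lambda$. For every density matrix $\rho$,*
$$\|\mathcal Z_t\rho-e^{t\mathcal G_\lambda}\rho\|_1\to0$$
*uniformly for bounded $\tau=\lambda^2t$. If $m_1=0$ and $\rho$ is finitely supported, this norm is at most $C(1+\tau)^2L\lambda^{\min(\beta,2\varepsilon)/3}$ for all $\tau\ge0$.*

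For $\alpha<2$ the generator must depend on $\lambda$, since even a free particle travels a distance of order $\lambda^{\alpha-2}$. The next theorem shows that for $\alpha\le1$ it is not enough to put this dependence into the Hamiltonian term of $\mathcal L_\lambda$.

**Theorem 3.** *The following hold among models satisfying (C$_1$) with $m_1=0$.*

*(a) There are a model with $[H_{\rm hop},S]=0$ and a finitely supported $\rho$ such that $\liminf_{\lambda\to0}\sup_{\tau\le1}\Delta_\lambda(\tau)>0$ for every $\alpha\in(0,1]$.*

*(b) For $1<\alpha<2$, the exponent $2\alpha-2$ in Theorem 1 cannot be increased.*

The hypotheses hold for standard phonon baths.

**Proposition 4.** *Suppose that, for each $j$, the weights $w_{j,\pm}$ are smooth away from $0$. Suppose that $\mathrm{Cr}_j=\{p\in\operatorname{supp}g_j\setminus\{0\}:\nabla\nu_j(p)=0\}$ has measure zero and $\nu_j(\mathrm{Cr}_j)\cap\Sigma=\emptyset$. At the origin assume one of the following:*

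- *(optical) $\nu_j(0)\notin\Sigma$;*
- *(acoustic) near $0$ and for all multi-indices $\gamma$,*
$$|\nabla\nu_j|\ge c,\qquad|\partial^\gamma\nu_j|\le C_\gamma|p|^{1-|\gamma|},\qquad|\partial^\gamma w_{j,\pm}|\le C_\gamma|p|^{1+\varepsilon-d-|\gamma|}.$$

*Then (O) and (C$_\varepsilon$) hold. If all baths are acoustic and all $\mathrm{Cr}_j$ are empty, one can take $m_1=0$.*

For example, take thermal phonons with $\nu(p)^2=4\sum_{l=1}^d\sin^2(p_l/2)$ and $|g|^2=\nu^s$, where $s\ge0$ and $s+d>2$. The proposition applies whenever $2\sqrt l\notin\Sigma$ for $1\le l\le d$. For $d=1,2$ the spectral density is discontinuous at the top of the band, so even $f(0,\cdot)$ is not integrable.

We do not treat $\alpha=0$, and we do not claim that the exponent in Theorem 2 is optimal.

## 3. Tools

All the evolutions compared are trace-norm contractions. By density and convexity it suffices to treat $\rho=|\psi\rangle\langle\psi|$ with $\psi$ supported in $\{|x|\le r_0\}$. Put $\Psi_0=\psi\otimes\Omega$ and $\Psi(s)=U(s,0)\Psi_0$. Trace norms are tested against particle observables $A=A^*$ with $\|A\|\le1$.

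The reduced dynamics depends only on the correlation functions. We may therefore realise $m_0$ and $m_1$ as independent baths. From now on $G$ denotes the coupling to $m_0$, and $G_1$ the coupling to $m_1$.

In this section $U$ may be the propagator of a slightly more general Hamiltonian. We allow an added Hermitian matrix on $\mathbb C^n$, and couplings to finitely many independent copies of the baths with piecewise constant coefficients in $[0,1]$.

The Dyson series converges on $\bigcap_c\operatorname{Dom}e^{c\mathcal N}$ and preserves this domain, as do bounded particle operators. This justifies the differentiations below. In particular, for a bath with annihilator $a$ and coupling $G$, differentiating $U(t,r)aU(r,s)$ gives the pull-through formula
$$aU(t,s)=U(t,s)a-i\lambda\int_s^tU(t,r)G(r)U(r,s)\,dr.\tag{1}$$

### Locality

We apply the Combes–Thomas argument to the interacting dynamics. Only $H_{\rm hop}$ fails to commute with $X$. Thus $U^q=e^{-iq\cdot X}Ue^{iq\cdot X}$ is the propagator with $H_{\rm hop}$ replaced by the trigonometric polynomial $H^q_{\rm hop}=e^{-iq\cdot X}H_{\rm hop}e^{iq\cdot X}$. It extends holomorphically in $q$.

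Choose $\kappa$ such that $\|H_{\rm hop}^q-H_{\rm hop}^{\operatorname{Re}q}\|\le\kappa|\operatorname{Im}q|$ for $|\operatorname{Im}q|\le2$. Gronwall's inequality gives
$$\|U^q(t,s)\|\le e^{\kappa h|t-s||\operatorname{Im}q|},\qquad|\operatorname{Im}q|\le2.\tag{2}$$

To treat $\tau\le\tau_0$, set
$$\tau_*=1+\tau_0,\qquad t_*=\lambda^{-2}\tau_*,\qquad R=1+r_0+\kappa ht_*.$$
Under (C$_\varepsilon$), let $\mu(u)=C(1+|u|)^{-1-\varepsilon}$ and $\ell=2R/v$. If only (I) is assumed, so that $\alpha\ge2$, let $\mu(u)=e^{2(1+r_0+\kappa\tau_*)}M(u,0)$ and $\ell=1$.

In both cases $\mu$ is integrable and independent of $\lambda$. For small $\lambda$ we have $1\le\ell\le t_*$, $\ell\le C\tau_*\lambda^{\beta-2}$, and
$$M(u,\kappa h|u|)\le\mu(u)\quad(|u|\le t_*),\qquad M(u,2R)\le\mu(u)\quad(|u|\ge\ell).\tag{3}$$
Unless stated otherwise, times lie in $[0,t_*]$. Under (C$_\varepsilon$), constants are independent of $\tau_*$ except in Section 4.

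**Lemma 5.** *We have*
$$\|G(s)^*U(s,r)G(r)\|\le C\mu(s-r).\tag{4}$$
*Moreover, for every $F\in L^2([0,t_*];\mathcal H)$,*
$$\Big\|\int U(t,r)G(r)F(r)\,dr\Big\|^2\le C\int\|F(r)\|^2dr.\tag{5}$$

*Proof.* The operator in (4) equals $\sum_j\int_je^{-i\nu_k(s-r)}W_jU^{q_k}(s,r)W_j\,dm_0$. Apply (2) and (3) to its matrix elements. For (5), expand the square and use (4) and Young's convolution inequality. ∎

Estimate (5) is a form of Kato smoothness.

### Interpolation

The next identity is a quantum version of Gaussian interpolation. See [14, 15] for related comparisons of Gaussian baths.

**Lemma 6.** *Suppose that one of the independent baths has coupling $\sqrt\theta\,G_\bullet(s)$, with $\theta>0$. Put $\hat A=U(0,t)AU(t,0)$ and*
$$Y(s)=U(0,s)G_\bullet(s)U(s,0),\qquad B=\int_0^tY(s)\,ds,\qquad K=\iint_{0<r<s<t}Y(s)^*Y(r)\,dr\,ds.$$
*With the rest of the Hamiltonian fixed, $\partial_\theta\langle\Psi_0,\hat A\Psi_0\rangle=\lambda^2Q[G_\bullet]$, where*
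$$Q[G_\bullet]=\langle B\Psi_0,\hat AB\Psi_0\rangle-2\operatorname{Re}\langle\hat A\Psi_0,K\Psi_0\rangle .$$

*Proof.* Let $\chi(s)=U(s,t)A\Psi(t)$, and let $a$ be the annihilator of this bath. By Duhamel's formula the derivative is
$$\frac{\lambda}{\sqrt\theta}\operatorname{Re}\int_0^ti\big(\langle G_\bullet(s)\Psi(s),a\chi(s)\rangle+\langle a\Psi(s),G_\bullet(s)\chi(s)\rangle\big)ds.$$
Since $a\Psi_0=0$ and $a$ commutes with $A$, formula (1) gives
$$U(0,s)a\Psi(s)=-i\lambda\sqrt\theta\int_0^sY(r)\Psi_0\,dr,$$
$$U(0,s)a\chi(s)=-i\lambda\sqrt\theta\Big(\hat AB\Psi_0-\int_s^tY(r)\hat A\Psi_0\,dr\Big).$$
Substitution proves the identity. ∎

## 4. Removing the off-resonant modes

**Proposition 7.** *Let $\mathcal Z'_t$ be the reduced dynamics with particle Hamiltonian $H'$ and bath $m_0$ only. Under the hypotheses of Theorem 1 or Theorem 2, for fixed $\tau_*$,*
$$\sup_{t\le t_*}\|\mathcal Z_t\rho-\mathcal Z'_t\rho\|_1\to0 .$$

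*Proof.* Let $\Phi_0,\Phi_1$ be the interactions with the two baths. Interpolate with the Hamiltonian $H_P+V(s)$, where
$$V(s)=(1-\theta)\lambda^2\Lambda+\lambda\Phi_0(s)+\sqrt\theta\,\lambda\Phi_1(s),\qquad0\le\theta\le1 .$$
Use the notation of Lemma 6 with $G_\bullet=G_1$, and put $\Lambda(s)=U(0,s)\Lambda U(s,0)$. The total $\theta$-derivative of $\langle\Psi_0,\hat A\Psi_0\rangle$ is
$$\lambda^2\langle B\Psi_0,\hat AB\Psi_0\rangle-2\lambda^2\operatorname{Re}\Big\langle\hat A\Psi_0,\Big(K-i\int_0^t\Lambda(s)ds\Big)\Psi_0\Big\rangle.\tag{6}$$
We show that this tends to zero uniformly in $\theta$, $t$ and $A$.

*Step 1: a normal form.* By (O) and a Neumann series, for small $h$ the equation $\nu_kE_k+[H_P,E_k]=J_k$ has a uniformly bounded solution. Write $E_k=e^{iq_k\cdot X}\tilde E_k$. Then
$$\nu_k\tilde E_k+[S,\tilde E_k]+h\big(H_{\rm hop}^{q_k}\tilde E_k-\tilde E_kH_{\rm hop}\big)=W_j .$$
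Hence $\tilde E_k=\sum_\omega W_{j,\omega}/(\nu_k+\omega)+O(h)$. Also, $\nabla_p\tilde E_k$ is bounded uniformly in $\lambda$ on compact subsets of the open set
$$\mathcal O=\{k:\ p\ne0,\ \nabla\nu_j(p)\neq0,\ \operatorname{dist}(\nu_k,\Sigma)>c/2\},$$
which has full $m_1$-measure.

Define $E(s)$ like $G_1(s)$, with $E_k$ in place of $J_k$. Put
$$Z(s)=U(0,s)E(s)U(s,0),\qquad\Xi(s)=U(0,s)[V(s),E(s)]U(s,0).$$
Then
$$Y=-i\dot Z-\Xi,\qquad\|Z\|\le C,\qquad\|\Xi(s)\phi\|\le C\lambda\|(\mathcal N+1)^{1/2}U(s,0)\phi\|.\tag{7}$$

*Step 2: the boson number.* Let $N(t)=\|(\mathcal N+1)^{1/2}U(t,s)\phi\|$, and apply (1) to both baths. For $m_0$, the integral term is at most $C\lambda\sqrt{t_*}\|\phi\|$ by (5). For $m_1$, use (7). This gives
$$N(t)\le CN(s)+C\lambda^2\Big|\int_s^tN(r)\,dr\Big|.$$
Hence $N(t)\le CN(s)$, for either order of $s$ and $t$. Since $A$ commutes with $\mathcal N$, we obtain
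$$\|(\mathcal N+1)^{1/2}\Psi(s)\|\le C,\qquad\|\Xi(s)\Psi_0\|+\|\Xi(s)\hat A\Psi_0\|\le C\lambda.\tag{8}$$

*Step 3: dispersion.* Since $V$ commutes with $X$,
$$\langle\Xi(s)\Psi_0,\Xi(r)\Psi_0\rangle=\lambda^2\int e^{-i\nu_k(s-r)}\varphi(k)\,dm_1(k),$$
where
$$\varphi(k)=\lambda^{-2}\big\langle[V(s),\tilde E_k]\Psi(s),\,U^{q_k}(s,r)[V(r),\tilde E_k]\Psi(r)\big\rangle .$$
By (8), $|\varphi|\le C$. Duhamel's formula gives $\|\nabla_qU^q(s,r)\|\le Ch|s-r|$ for real $q$. Thus $|\nabla_p\varphi|\le C(1+h|s-r|)$ on each compact subset of $\mathcal O$.

Approximate the density of $m_1$ within $\eta$ in $L^1$ by a function in $C_c^\infty(\mathcal O)$. One integration by parts in $p$ bounds the $m_1$-integral by $C\eta+C_\eta\big((1+|s-r|)^{-1}+h\big)$. Integrating over $r$ and $s$,
$$\lambda^2\sup_{t\le t_*}\Big\|\int_0^t\Xi(s)\Psi_0\,ds\Big\|^2\le C\eta+C_\eta(\lambda^2L+h).$$
Put $\Theta(s)=iZ(0)-\int_0^s\Xi$. As $\eta$ is arbitrary,
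$$\int_0^sY=-iZ(s)+\Theta(s),\qquad\sup_s\|\Theta(s)\Psi_0\|=o(\lambda^{-1}).\tag{9}$$
In particular, the first term of (6) tends to zero.

*Step 4: the energy shift.* By (7), (9) and integration by parts,
$$K=-i\int_0^tY^*Z+i\big[Z^*\Theta\big]_0^t+i\int_0^tZ^*\Xi-\int_0^t\Xi^*\Theta .$$
Take matrix elements between $\hat A\Psi_0$ and $\Psi_0$. By (8) and (9), the last three terms are $o(\lambda^{-2})$.

For the first term, Step 1 gives $\operatorname{Re}(Y^*Z)(s)=-\Lambda(s)+O(h)$. Moreover, (7) gives
$$2\operatorname{Im}(Y^*Z)=\tfrac{d}{ds}(Z^*Z)+i\Xi^*Z-iZ^*\Xi .$$
The integral of this expression has matrix element $O(1+\lambda t_*)$. Thus $K-i\int_0^t\Lambda(s)ds$ has matrix element $o(\lambda^{-2})$, and (6) tends to zero. ∎

In Sections 5 and 6 we work with $H'$ and $m_0$, and write $\mathcal Z_t$ for $\mathcal Z'_t$. When $m_1=0$ this replacement changes nothing.

## 5. Proof of Theorem 1

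We may assume $\tau_*\le1/\lambda$, since otherwise the quantitative bound is trivial. By (I), the distribution of $\nu_k$ under $m_0$ has a bounded density. Hence
$$\int\min\big(s,|\nu_k+\omega|^{-1}\big)\,dm_0(k)\le C\log(2+s).\tag{10}$$

**An exact equation.** As in [9], we first separate the Born term from an exact remainder. Let $\rho(t)=\mathcal Z_t\rho$. The interaction contributes $2\operatorname{Re}\,i\lambda\langle\Psi(t),[G(t)^*,A]a\Psi(t)\rangle$ to $\frac d{dt}\operatorname{tr}A\rho(t)$. By (1), this equals
$$2\lambda^2\operatorname{Re}\sum_{j,\omega}\int_0^tdu\int_je^{-i(\nu_k+\omega)u}F_{j,\omega}(u,q_k)\,dm_0(k),\tag{11}$$
where
$$F_{j,\omega}(u,q)=e^{i\omega u}\big\langle\Psi(t),[W_je^{-iq\cdot X},A]\,U(t,t-u)\,W_{j,\omega}e^{iq\cdot X}\Psi(t-u)\big\rangle .$$
Put $b=h+\lambda^2\ell$, so that $\lambda^2\le b\le C\tau_*\lambda^\beta$. We claim that, for $|\operatorname{Im}q|<1$,
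$$|F(u,q)-F(0,q)|\le C\min(1,bu)\,e^{2R|\operatorname{Im}q|}.\tag{12}$$

Move each factor $e^{\pm iq\cdot X}$ away from $A$ until it reaches $\Psi_0$. On each side of $A$ the propagators cover a total time $t$. By (2) and the support condition on $\psi$, we get $|F|\le Ce^{2R|\operatorname{Im}q|}$.

Next let $s=t-u$. Differentiation in $u$ replaces $W_{j,\omega}e^{iq\cdot X}$ by
$$-i\big[hH_{\rm hop}+\lambda^2\Lambda+\lambda\Phi(s),\ W_{j,\omega}e^{iq\cdot X}\big],$$
because the commutator with $S$ cancels the derivative of $e^{i\omega u}$. By the preceding argument, the first two terms contribute at most $C(h+\lambda^2)e^{2R|\operatorname{Im}q|}$.

In the third term, use (1) to move $a$ to the right and $a^*$ to the left until they annihilate the vacuum. They cross three propagators in total. The result is a finite sum of terms
$$\lambda^2\int dr\int_{j'}e^{\pm i\nu_{k'}(s-r)}\varphi_r(q,q_{k'})\,dm_0(k'),$$
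where $r$ ranges over a subinterval of $[0,t]$. Each $\varphi_r(q,q')$ is a matrix element like $F$, with two additional factors $W_{j'}e^{\pm iq'\cdot X}$. The propagators on each side of $A$ still cover time $t$. Therefore
$$|\varphi_r(q,q')|\le Ce^{2R(|\operatorname{Im}q|+|\operatorname{Im}q'|)}.$$
By (3), $\int_{\mathbb R}M(u,2R)\,du\le C\ell$. So the third term is at most $C\lambda^2\ell e^{2R|\operatorname{Im}q|}$, which proves (12).

**The Born approximation.** Replace $F(u,\cdot)$ by $F(0,\cdot)$ in (11). For the range $u\le\ell$, the bound $|\partial_uF|\le Cb$ at real $q$ and integration by parts give
$$\Big|\int_0^{\min(t,\ell)}e^{-i(\nu_k+\omega)u}\big(F(u,q_k)-F(0,q_k)\big)du\Big|\le Cb\ell\min\big(\ell,|\nu_k+\omega|^{-1}\big).$$
Integrate this using (10). For $u>\ell$, use (12) and (3). We obtain, in trace norm,
$$\dot\rho(t)=-i[H',\rho(t)]+\lambda^2\mathcal R_t\rho(t)+O(\lambda^2\xi),\qquad \xi=b\ell L+\int_0^\infty\mu(u)\min(1,bu)\,du.\tag{13}$$
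Here, for Hermitian $\sigma$,
$$\mathcal R_t\sigma=\sum_\omega\int_0^tdu\int e^{-i(\nu_k+\omega)u}\,[J_{k,\omega}\sigma,J_k^*]\,dm_0(k)+\text{h.c.}$$

By (10), $\|\mathcal R_t\|\le CL$ for $t\le t_*$. The bound on $F(0,\cdot)$ and (3) give
$$\|(\mathcal R_{t_2}-\mathcal R_{t_1})\rho(t)\|_1\le C\int_{t_1}^{t_2}\mu\qquad(\ell\le t_1\le t_2<\infty).\tag{14}$$
Replacing $\mathcal R_t$ by $\mathcal R_{t_*}$ in (13) thus creates an error whose time integral is at most
$$C\lambda^2\Big(\ell L+\int_0^{t_*}u\mu(u)\,du\Big)\le C\tau_*\xi .$$

**Averaging over $S$.** Let $\tilde\rho(t)=e^{itS}\rho(t)e^{-itS}$ and
$$\mathcal M(t)=e^{it[S,\cdot]}\big(-i[hH_{\rm hop}+\lambda^2\Lambda,\cdot\,]+\lambda^2\mathcal R_{t_*}\big)e^{-it[S,\cdot]}.$$
We have shown that $\dot{\tilde\rho}=\mathcal M(t)\tilde\rho+e(t)$ with $\int_0^{t_*}\|e\|_1\le C\tau_*\xi$.

The map $\mathcal M(t)$ is a trigonometric polynomial with a fixed frequency set and norm at most $C\lambda^\beta L$. Hence $\mathcal M(t)=\mathcal M^\natural+\dot{\mathcal P}(t)$, where $\mathcal M^\natural$ is its mean and $\|\mathcal P(t)\|\le C\lambda^\beta L$.

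The mean $\mathcal R^\natural_t$ is obtained by replacing $J_k^*$ with $J_{k,\omega}^*$. Estimate (14) holds equally for $\mathcal R^\natural$ acting on $\tilde\rho(t)$. As $t_2\to\infty$, the matrix elements of $\mathcal R_{t_2}^\natural$ converge to those of the $m_0$-part of $\mathcal D$.

The $m_1$-part of $\Gamma_j(x,\omega)$ is $-i\int_je^{-iq_k\cdot x}(\nu_k+\omega)^{-1}dm_1$. It contributes $0$ to $c_j$ and $\Lambda^\natural$ to $\Upsilon$. Therefore
$$\|(\mathcal M^\natural-\lambda^2\mathcal L_\lambda)\tilde\rho(t)\|_1\le C\lambda^2\int_{t_*}^\infty\mu\le C\lambda^2\xi .$$

It follows that $\sigma=(1-\mathcal P)\tilde\rho$ satisfies
$$\dot\sigma=\lambda^2\mathcal L_\lambda\sigma+O\big(\lambda^{2\beta}L^2+\lambda^2\xi+\|e(t)\|_1\big).$$
Since $e^{\tau\mathcal L_\lambda}$ is a contraction, Duhamel's formula yields
$$\sup_{\tau\le\tau_*}\Delta_\lambda(\tau)\le C\big(\lambda^\beta L+\tau_*\lambda^{2\beta-2}L^2+\tau_*\xi\big).$$

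We have $b\ell\le C\tau_*^2\lambda^{2\beta-2}$ and $\beta>1$. For fixed $\tau_*$, the integral in $\xi$ tends to zero by dominated convergence. Under (C$_\varepsilon$) it is at most $Cb^\varepsilon L\le C\tau_*\lambda^{\varepsilon\beta}L$. Together with Proposition 7, this proves both assertions. ∎

## 6. Proof of Theorem 2

The preceding proof needs $h\ell\ll1$, which fails for $\alpha\le1$. We now use only $\ell\ll T\ll\lambda^{-2}$. Put $\delta=L\lambda^{\min(\beta,2\varepsilon)/3}$, and note that
$$\lambda\sqrt T=\lambda^{\beta/3},\qquad\ell/T\le C\tau_*\lambda^{\beta/3},\qquad T\ge\lambda^{-2/3}.\tag{15}$$
Estimate (4) for the uncoupled propagator gives $\|K^0\|\le CT$. Hence $\|\mathcal D_T\|\le C$.

**Lemma 8 (resetting the bath).** *For $0\le s\le T$ and $t+s\le t_*$,*
$$\|\mathcal Z_{t+s}\rho-\mathcal Z_s\mathcal Z_t\rho\|_1\le C\tau_*\lambda^2T\delta .$$

*Proof.* Let $G_<=G1_{[0,t]}$ and $G_>=G1_{(t,t+s]}$. Couple the particle to three independent copies of the bath through
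$$\sqrt\theta\,G,\qquad\sqrt{1-\theta}\,G_<,\qquad\sqrt{1-\theta}\,G_>.$$
At time $t+s$ the reduced state is $\mathcal Z_{t+s}\rho$ for $\theta=1$. By stationarity it is $\mathcal Z_s\mathcal Z_t\rho$ for $\theta=0$.

By Lemma 6 with final time $t+s$, the $\theta$-derivative of the expectation of $A$ is $\lambda^2(Q[G]-Q[G_<]-Q[G_>])$. This equals
$$2\lambda^2\operatorname{Re}\int_t^{t+s}dr'\int_0^tdr\Big(\langle Y(r')\Psi_0,\hat AY(r)\Psi_0\rangle-\langle\hat A\Psi_0,Y(r')^*Y(r)\Psi_0\rangle\Big).$$
The second integrand is at most $C\mu(r'-r)$ by (4).

For the first integrand, consider the rectangle on which $r'\le t+\ell$ and $r\ge t-\ell$. The two integrals factorise there, so Cauchy–Schwarz and (5) bound this contribution by $C\ell$.

Outside the rectangle, $r'-r\ge\ell$. The integrand has the form
$$\int e^{-i\nu_k(r'-r)}\langle J_k\Psi(r'),A'J_k\Psi(r)\rangle\,dm_0(k),$$
where $A'$ is a contraction independent of $k$. By (2), the scalar product, as a function of $q_k$, extends to a bounded multiple of an element of $\mathcal A_{2R}$. By (3), the integrand is at most $C\mu(r'-r)$.

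The derivative is therefore bounded by
$$C\lambda^2\Big(\ell+\int_0^\infty\min(u,T)\mu(u)\,du\Big)\le C\lambda^2\big(\ell+T^{1-\varepsilon}L\big).$$
Now use (15). ∎

**Lemma 9 (one time step).** *For every density matrix $\sigma$ and $0\le s\le T$,*
$$\|e^{isH'}(\mathcal Z_s\sigma)e^{-isH'}-\sigma\|_1\le C\lambda\sqrt s,$$
$$\|e^{iTH'}(\mathcal Z_T\sigma)e^{-iTH'}-\sigma-\lambda^2T\mathcal D_T\sigma\|_1\le C\lambda^2T\delta .$$

*Proof.* By convexity take $\sigma=|\phi\rangle\langle\phi|$, and put $\phi_0=\phi\otimes\Omega$. No localisation of $\phi$ is needed.

Let $\tilde U(s,r)=e^{isH'}U(s,r)e^{-irH'}$. Its generator is $\lambda(a^*Y^0+Y^{0*}a)$, where $Y^0=(Y^0_k)_k$. Estimates (4) and (5) hold for the pair $(\tilde U,Y^0)$, and also with $\tilde U$ replaced by $1$.

Let $\Pi$ be the projection onto $\mathcal H_P\otimes\Omega$. By (1),
$$\Pi\tilde U(s,r)\Pi=\Pi-\lambda^2\iint_{r<r'<s'<s}\Pi Y^0(s')^*\tilde U(s',r')Y^0(r')\tilde U(r',r)\Pi\,dr'ds'.\tag{16}$$
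Using (4), and then unitarity, we get
$$\|\Pi(\tilde U(s,r)-1)\Pi\|\le C\lambda^2|s-r|,\qquad\|(\tilde U(s,r)-1)\Pi\|\le C\lambda|s-r|^{1/2}.\tag{17}$$
This proves the first assertion.

*The vacuum component.* Take $(s,r)=(T,0)$ in (16). Replacing $\tilde U(r',0)\Pi$ by $\Pi$ costs $C\lambda^2T\cdot\lambda\sqrt T$. Since $\Pi$ commutes with $Y^0$, estimates (4) and (17) show that then replacing $\tilde U(s',r')$ by $1$ costs at most
$$C\lambda^2T\int_0^\infty\min(\mu(u),\lambda^2u)\,du\le C\lambda^2T\lambda^{2\varepsilon/3}.$$
Here we split the integral at $u=\lambda^{-2/3}$. Thus
$$\Pi\tilde U(T,0)\phi_0=(1-\lambda^2K^0)\phi_0+O(\lambda^2T\delta).\tag{18}$$

*The remaining component.* Put $y(r)=Y^0(r)\phi_0$. By (1), (5) and (17),
$$a\tilde U(T,0)\phi_0=-i\lambda\int_0^T\tilde U(T,r)y(r)\,dr+O(\lambda^2T).$$
We remove $\tilde U(T,r)$ by the dyadic argument used for Young integrals. By (17), the function $O(r)=\tilde U(T,r)\Pi$ satisfies $\|O(r)-O(r')\|\le C\lambda|r-r'|^{1/2}$. By (5), $\|\int_Iy\|\le C|I|^{1/2}$ for every interval $I$.

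Divide $[0,T]$ into $2^l$ equal intervals. Let $O_l$ be the step function that takes the value of $O$ at the right endpoint of each interval. Then $O_0=\Pi$, and
$$\Big\|\int_0^T(O_{l+1}-O_l)y\Big\|\le C2^l\cdot\lambda(2^{-l}T)^{1/2}\cdot(2^{-l}T)^{1/2}=C\lambda T.$$
Once $2^l\ge T$, we have $\|\int(O-O_l)y\|\le C\lambda T$ because $y$ is bounded. Summing over at most $CL$ levels gives
$$a\tilde U(T,0)\phi_0=-i\lambda B^0\phi_0+O(\lambda^2TL).$$

The one-boson vector $\phi_1=-i\lambda a^*B^0\phi_0$ satisfies $a\phi_1=-i\lambda B^0\phi_0$ and $\|\phi_1\|\le C\lambda\sqrt T$. Since $a^*a=\mathcal N\ge1-\Pi$,
$$(1-\Pi)\tilde U(T,0)\phi_0=\phi_1+O(\lambda^2TL).\tag{19}$$

Cross terms between (18) and (19) vanish under the partial trace. The two components contribute
$$\sigma-\lambda^2(K^0\sigma+\sigma K^{0*})\qquad\text{and}\qquad\lambda^2\int B^0_k\sigma B_k^{0*}\,dm_0,$$
each up to $O(\lambda^2T\delta)$ by (15). ∎

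To prove Theorem 2, let
$$\tilde\rho(t)=e^{itH'}(\mathcal Z_t\rho)e^{-itH'},\qquad\mathcal D_T(t)=e^{it[H',\cdot]}\mathcal D_Te^{-it[H',\cdot]}.$$
For $t\le\lambda^{-2}\tau_0$ and $s\le T$, Lemmas 8 and 9 give
$$\tilde\rho(t+s)=\tilde\rho(t)+O(\tau_*\delta),\qquad\frac{\tilde\rho(t+T)-\tilde\rho(t)}T=\lambda^2\mathcal D_T(t)\tilde\rho(t)+O(\lambda^2\tau_*\delta).$$
As in [8], pass to the moving average $\bar\rho(t)=T^{-1}\int_0^T\tilde\rho(t+s)\,ds$. It is within $C\tau_*\delta$ of $\tilde\rho(t)$ and satisfies
$$\dot{\bar\rho}=\lambda^2\mathcal D_T(t)\bar\rho+O(\lambda^2\tau_*\delta).$$
The propagator of $\lambda^2\mathcal D_T(t)$ is the interaction-picture form of $e^{t\mathcal G_\lambda}$, so it is a contraction. Duhamel's formula gives
$$\|\mathcal Z_t\rho-e^{t\mathcal G_\lambda}\rho\|_1\le C\tau_*^2\delta.$$
Proposition 7 completes the proof. ∎

## 7. Proof of Theorem 3

**(a)** Take $d=1$, $n=2$ and one bath with $\zeta=0$ and $\nu(q)=2|\sin(q/2)|$. Let $g$ be smooth, real, even and supported near $\pm\pi/2$, with $g(\pi/2)\ne0$. With $P$ the lattice momentum and $\omega_0=\nu(\pi/2)=\sqrt2$, set
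$$S=\tfrac12\omega_0\sigma_z,\qquad W=\sigma_x,\qquad H_{\rm hop}=(1+\cos2P)\sigma_z .$$
Proposition 4 gives (C$_1$) with $m_1=0$.

Let $\varpi$ be the density of $\nu$ under $m$, and put $\gamma=2\pi\varpi(\omega_0)>0$. Let $\rho_\pm=|0,\pm\rangle\langle0,\pm|$ and take $\rho=\rho_+$.

The jump operators of $\mathcal D$ are multiples of $\sigma_-e^{\pm i\pi X/2}$. They are eigenvectors of $[H_{\rm hop},\cdot\,]$ with eigenvalue $-2$. Hence $\mathcal D$ commutes with $[H_{\rm hop},\cdot\,]$. Also,
$$e^{\tau\mathcal D}\rho_+=e^{-\gamma\tau}\rho_++(1-e^{-\gamma\tau})\rho_- .$$

Suppose that $\sup_{\tau\le1}\Delta_\lambda(\tau)\to0$ along a sequence. By Theorem 2, the solution of $\dot\sigma=\lambda^2\mathcal D_T(t)\sigma$ with $\sigma(0)=\rho_+$ then converges to $e^{\tau\mathcal D}\rho_+$, uniformly for $\tau\le1$.

Test this equation against $\rho_-$. The generators $\mathcal D_T(t)$ are uniformly bounded, and their Lindblad form gives $\operatorname{tr}\rho_-\mathcal D_T(t)\rho_-\le0$. We obtain
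$$1-e^{-\gamma}\le\int_0^1e^{-\gamma\tau}r_\lambda(\tau)\,d\tau+o(1),\tag{20}$$
where
$$r_\lambda(\tau)=\operatorname{tr}\rho_-\mathcal D_T(t)\rho_+=\frac1T\int dm(k)\,\Big|\int_t^{t+T}\langle0,-|Y^0_k(s)|0,+\rangle\,ds\Big|^2 .$$

Put $E=\nu(q)-\omega_0-2h$, and let $\mathsf J$ be the Bessel function of order zero. In momentum space,
$$\langle0,-|Y_k^0(s)|0,+\rangle=\int_{-\pi}^\pi e^{is(E-2h\cos q\cos(2p+q))}\frac{dp}{2\pi}=e^{isE}\,\mathsf J(2hs\cos q),$$
and $\cos q=-\frac12(E+2h)(\omega_0+\nu(q))$.

Fix $\tau>0$ and a large $N$. If $|E|>N(h^2+T^{-1})$, the frequency in the $p$-integral has modulus at least $|E|/2$. The $s$-integral is then $O(1/|E|)$, so this region contributes at most $C/N$ to $r_\lambda(\tau)$. For the complementary region there are two cases.

- If $\alpha<3/4$, then $h^2T\ge1$. In this region $|E|\le2Nh^2$ and $|\cos q|\ge h$. Since $\mathsf J(x)^2\le C/|x|$, the contribution is at most $CNT/t$, which tends to zero.
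- If $3/4\le\alpha\le1$, then $z=TE$ satisfies $|z|\le2N$. Uniformly in this region,
$$|2hs\cos q|=4\sqrt2\,\lambda^{2\alpha-2}\tau\,(1+o(1)).$$
The Bessel factor tends to $\mathsf J(4\sqrt2\tau)$ if $\alpha=1$, and to $0$ otherwise. Since $\int_{\mathbb R}|\int_0^1e^{izr}dr|^2dz=2\pi$, the contribution is at most $\gamma\mathsf J(4\sqrt2\tau)^2+o(1)$.

Letting $N\to\infty$ gives
$$\limsup_{\lambda\to0}r_\lambda(\tau)\le\gamma\mathsf J(4\sqrt2\tau)^2<\gamma\qquad(\tau>0).$$
As $r_\lambda$ is uniformly bounded, this contradicts (20) by Fatou's lemma.

**(b)** Take $g=0$, $S=\sigma_z$ and $H_{\rm hop}=\sigma_x$. Then $\mathcal L_\lambda=0$, whereas
$$e^{itS}e^{-itH_P}=e^{-it(\sqrt{1+h^2}-1)\sigma_z}+O(h).$$
Let $\rho$ be an eigenstate of $\sigma_x$ at the origin. For $1<\alpha<2$ we have $h=o(\lambda^{2\alpha-2})$, so $\Delta_\lambda(1)\ge c\lambda^{2\alpha-2}$. ∎

## 8. Proof of Proposition 4

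Consider $\mathrm{Cr}_j$ in the acoustic case and $\mathrm{Cr}_j\cup\{0\}$ in the optical case. This set is compact, and $\nu_j$ avoids $\Sigma$ on it. Choose a smooth $0\le\chi_j\le1$ that equals $1$ near the set, such that $\nu_j$ avoids $\Sigma$ on $\operatorname{supp}\chi_j$. Take $\chi_j=0$ if the set is empty. The measure $m_1$ with weights $\chi_jw_{j,\pm}$ satisfies (O).

On the supports of the remaining weights, away from $0$, we have $|\nabla\nu_j|\ge6v$ for some $v\in(0,1]$. Decompose these weights smoothly into finitely many pieces of scale $\varrho=1$ and, in the acoustic case, dyadic pieces supported where $|p|\asymp\varrho=2^{-l}$.

It suffices to consider $|u|\ge1$. For one piece $w$, put
$$F(y)=\int w(p)e^{\mp iu(\nu_j(p)-p\cdot y)}\frac{dp}{(2\pi)^d} .$$
For $\varphi\in\mathcal A_{v|u|}$, this piece contributes $\sum_x\hat\varphi(x)F(x/u)$ to the integral defining $M$.

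If $|y|\le3v$, the gradient of $\nu_j(p)-p\cdot y$ has modulus at least $3v$. Rescaling $p=\varrho p'$ and integrating by parts repeatedly gives
$$|\partial_y^\gamma F(y)|\le C\varrho^{1+\varepsilon}(1+\varrho|u|)^{-3},\qquad|\gamma|\le d+1,\quad |y|\le 3v.$$

Let $\vartheta$ be a smooth cutoff equal to $1$ on $|y|\le2v$ and supported in $|y|\le3v$. Then $(\vartheta F)(y)=\int e^{iy\cdot z}\hat F_\vartheta(z)\,dz$, and $\|\hat F_\vartheta\|_{L^1}$ obeys the same bound. Since $|\varphi|\le1$ on $\mathbb R^d$,
$$\Big|\sum_x\hat\varphi(x)(\vartheta F)(x/u)\Big|=\Big|\int\hat F_\vartheta(z)\varphi(z/u)\,dz\Big|\le C\varrho^{1+\varepsilon}(1+\varrho|u|)^{-3}.$$

The remaining terms have $|x|\ge2v|u|$, where $|\hat\varphi(x)|\le e^{-|x|/2}$. They contribute at most $C\varrho^{1+\varepsilon}e^{-c|u|}$. Summing over the pieces gives $M(u,v|u|)\le C|u|^{-1-\varepsilon}$. ∎

## References

1. W. De Roeck, D. Spehner, *Derivation of some translation-invariant Lindblad equations for a quantum Brownian particle*, J. Stat. Phys. 150 (2013) 320–352; arXiv:1208.2053.
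2. W. De Roeck, J. Fröhlich, *Diffusion of a massive quantum particle coupled to a quasi-free thermal medium*, arXiv:0906.5178.
3. W. De Roeck, A. Kupiainen, *Diffusion for a quantum particle coupled to phonons in $d\ge3$*, Commun. Math. Phys. 323 (2013).
4. L. Erdős, *Linear Boltzmann equation as the long time dynamics of an electron weakly coupled to a phonon field*, J. Stat. Phys. 107 (2002).
5. E. B. Davies, *Markovian master equations*, Commun. Math. Phys. 39 (1974) 91–110.
6. W. De Roeck, A. Kupiainen, *Approach to ground state and time-independent photon bound for massless spin-boson models*, arXiv:1109.5582.
7. I. Lopatin, A. Pechen, *Weak coupling limit for quantum systems with unbounded weakly commuting system operators*, J. Math. Phys. 66 (2025) 042101.
8. E. Mozgunov, D. Lidar, *Completely positive master equation for arbitrary driving and small level spacing*, arXiv:1908.01095.
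9. F. Nathan, M. S. Rudner, *Universal Lindblad equation for open quantum systems*, arXiv:2004.01469.
10. T. Ikeuchi, T. Mori, *Error bounds on the universal Lindblad equation in the thermodynamic limit*, arXiv:2503.14916.
11. T. Ikeuchi, T. Mori, *Time-uniform error bound for temporal coarse graining in Markovian open quantum systems*, arXiv:2604.21366.
12. J. Agerskov, F. Nathan, *Markovian quantum master equations are exponentially accurate in the weak coupling regime*, arXiv:2603.04504.
13. G. Schaller, T. Brandes, *Preservation of positivity by dynamical coarse-graining*, arXiv:0804.2374.
14. K. Liu, J. Lu, *Error bounds for open quantum systems with harmonic bosonic bath*, arXiv:2408.04009.
15. Z. Huang, Y. Zhu, G. Park, L. Lin, *Unified error bounds for perturbations of non-Markovian open quantum systems in Gaussian environments*, arXiv:2411.08741.
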